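\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title[Products of Three Powers]
      {Products of Three Powers in a Tree-Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The exponents $p,q,r\ge2$ for which the equation $x^py^qz^r=1$ forces $x$, $y$
and $z$ to commute in every group acting freely on a $\Lambda$-tree are
determined: this happens exactly when at most one of them equals $2$.  The
result settles the cases of exponents $2$ and $3$, which are not covered by
the theorem of Brady, Ciobanu, Martino and O~Rourke.  It is then applied to
commutators and to a family of one-relator groups.  Lastly, noncommuting
solutions are constructed for the excluded exponents.
\end{abstract}
\maketitle

\section{Introduction}\label{se:intro}

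A group is \emph{tree-free} if it acts freely and without inversions on a
$\Lambda$-tree, for some ordered abelian group $\Lambda$.  Our purpose is to
decide, for every triple of integers $p,q,r\ge2$, whether the equation
\begin{equation}\label{eq:main}
x^py^qz^r=1
\end{equation}
forces $x$, $y$ and $z$ to commute in all tree-free groups.  In a free group
it always does, by a theorem of R.~Lyndon and M.~Sch\"utzenberger \cite{LS}.
N.~Brady, L.~Ciobanu, A.~Martino and S.~O~Rourke \cite{BCMO} extended this to
tree-free groups when $p,q,r\ge4$.  Some restriction is needed, since
A.~Gaglione and D.~Spellman \cite{GS} showed that
$\langle x,y,z;\;x^2y^2z^2\rangle$ is itself tree-free.  To our knowledge the
other triples containing a $2$ or a $3$ have remained open.

We prove in \S\ref{se:powers} that the elements commute whenever at most one
exponent is $2$.  The usual arguments for free groups rely on induction on
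length, on primitive roots, or on lexicographically least conjugates, none of
which is available for general $\Lambda$.  We put a solution into a
cancellation-free form and then, after a bounded number of steps, reach a
contradiction inside a two-generator subgroup.  Applications are given in
\S\ref{se:applics}.  In \S\ref{se:squares} we show that there are noncommuting
solutions whenever two of the exponents are $2$.

\section{Products of Three Powers}\label{se:powers}

Throughout this section $G$ is a group acting freely and without inversions on
a $\Lambda$-tree $T$.  Fractions of lengths are computed in
$\mathbb{Q}\otimes\Lambda$.  Our general reference is the book of I.~Chiswell
\cite{Ch}.  We use three known facts; for the first two see also
\cite[Lemma 2.5]{Gu}.
\begin{itemize}
\item[(G1)] $G$ is torsion-free.  Each $g\ne1$ translates its axis by a length
$\ell(g)>0$ and moves all other points further.  For $n\ne0$ the element $g^n$
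has the same axis, and $\ell(g^n)=|n|\ell(g)$.
\item[(G2)] Commutation is transitive on $G\setminus\{1\}$, and maximal
abelian subgroups are malnormal.  In particular, no nontrivial element is
conjugate to its inverse.
\item[(G3)] Two elements of $G$ that do not commute freely generate a free
group.
\end{itemize}
Fact (G3) is due to N.~Harrison \cite{Ha} for $\Lambda=\mathbb{R}$, and to
M.~Urba\'nski and L.~Zamboni \cite{UZ} and Chiswell \cite{ChH} in general.

A solution to \eqref{eq:main} is \emph{noncommuting} if
$\langle x,y,z\rangle$ is not abelian.  By (G1) and (G2), no two of the three
elements of such a solution commute.

A \emph{word} is the $G$-orbit $[P,Q]$ of an ordered pair of points of $T$.
Its length $|[P,Q]|$ is the distance from $P$ to $Q$, and it is \emph{trivial}
if $P=Q$.  As the action is free, the rule $[P,Q][Q,R]=[P,R]$ makes the words
into a groupoid whose objects are the orbits of points.  A \emph{loop} is a
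word that begins and ends at the same object.  The map $g\mapsto[P,gP]$ is an
isomorphism from $G$ onto the group of loops at the orbit of $P$, and a change
of $P$ amounts to conjugation in the groupoid.  So (G1)--(G3) apply to loops,
and $\ell(u)\le|u|$ for every loop $u$.

A product of words is \emph{reduced} if its length is the sum of the lengths
of its factors.  We write $\equiv$ for an equality between reduced products,
and define prefixes, suffixes and subwords accordingly.  A nontrivial loop $u$
is \emph{cyclically reduced} if $uu$ is reduced.  The following properties
restate the elementary geometry of segments in $T$.
\begin{itemize}
\item[(W1)] For $\lambda\in\Lambda$ with $0\le\lambda\le|s|$, the word $s$ has
a unique prefix and a unique suffix of length $\lambda$, its
\emph{$\lambda$-prefix} and \emph{$\lambda$-suffix}.  Two words beginning at
the same object have a longest common prefix, and $st$ is reduced exactly when
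that of $s^{-1}$ and $t$ is trivial.
\item[(W2)] If $s_1s_2$ and $s_2s_3$ are reduced and $s_2$ is nontrivial, then
$s_1s_2s_3$ is reduced.
\item[(W3)] For $g\ne1$, the loop $u=[P,gP]$ is cyclically reduced exactly
when $P$ is on the axis of $g$, and then $|u^n|=n|u|=n\ell(g)$ for $n\ge1$.
Thus a root of a cyclically reduced loop is cyclically reduced.
\item[(W4)] No nontrivial word equals its inverse, since an element of $G$
interchanging two points would have order $2$.
\end{itemize}

Let $0<\lambda\le|s|$.  We say that $s$ has \emph{period} $\lambda$ if
$s\equiv ts'\equiv s't'$ with $|t|=\lambda$.  For $s=[P,Q]$ this means that
some $h\in G$ advances by $\lambda$ towards $Q$ every point of the segment
that is at distance at least $\lambda$ from $Q$; then $t$ is the loop
$[P,hP]$.  Hence:
\begin{itemize}
\item[(W5)] Let $s$ have period $\lambda$ and $\lambda$-prefix $t$.  Subwords
of $s$ of equal length whose positions differ by $\lambda$ are equal.  If
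$s\equiv s_1s_2s_3$ and $|s_2|\ge\lambda$, then $s_2$ has period $\lambda$ and
$\lambda$-prefix $s_1^{-1}ts_1$.
\end{itemize}
If $u$ is cyclically reduced, then $u^n$ has period $|u|$ for $n\ge1$.  A
subword of such a power is called a \emph{$u$-word}.

We can now state the main result.

\begin{theorem}\label{th:main}
Let $p,q,r\ge2$ be integers, at most one of which equals $2$.  If $x$, $y$,
$z$ are elements of a tree-free group and $x^py^qz^r=1$, then $x$, $y$ and $z$
commute.
\end{theorem}

Three lemmas are used repeatedly.  The first is the familiar weak form of the
theorem of Fine and Wilf \cite{FW}, already present in \cite{LS}.  The third
takes the place of induction on length.

\begin{lemma}\label{le:periods}
If a word has periods $\lambda$ and $\mu$ and length at least $\lambda+\mu$,
then its $\lambda$-prefix and its $\mu$-prefix commute.
\end{lemma}

\begin{proof}
Call these prefixes $s$ and $t$.  By (W5), the $(\lambda+\mu)$-prefix equals
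both $t(t^{-1}st)=st$ and $s(s^{-1}ts)=ts$.
\end{proof}

\begin{lemma}\label{le:reverse}
If $s$ and $s^{-1}$ are both $u$-words, then $|s|<|u|/2$.
\end{lemma}

\begin{proof}
Let $u=[P,hP]$ and $\sigma=|s|$; we may assume $\sigma>0$.  Give each point of
the axis of $h$ its signed distance from $P$ as coordinate.  There are $i,j$
between $0$ and an integer multiple of $|u|$, and an $f\in G$, such that $f$
carries the interval from $i$ to $i+\sigma$ onto the interval from $j$ to
$j+\sigma$, reversing direction.  Multiplying $f$ by a power of $h$, we may
assume that $|i-j|\le|u|/2$.  If $|i-j|\le\sigma$, then $f$ interchanges the
points $\max(i,j)$ and $\min(i,j)+\sigma$.  Then $f^2=1$, so $f=1$, which is
absurd.  Therefore $\sigma<|i-j|\le|u|/2$.
\end{proof}

\begin{lemma}\label{le:short}
Let $(x,y,z)$ be a noncommuting solution to \eqref{eq:main}.  If a nontrivial
$g\in\langle x,z\rangle$ commutes with $y$, then $\ell(g)\ge q\ell(y)$.  The
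same holds with the roles of the three elements permuted.
\end{lemma}

\begin{proof}
By (G3), $\langle x,z\rangle$ is free on $x$ and $z$.  Its element
$y^q=x^{-p}z^{-r}$ is a cyclic word of two syllables, so it is not a proper
power there and generates its own centralizer.  Hence $g$ is a nonzero power
of $y^q$.
\end{proof}

Next we list the cancellation-free forms of a solution.  They are analogues
of the forms found by M.~Wicks \cite{Wi} for commutators, and they correspond
to the configurations of axes on which \cite{BCMO} is based.

\begin{lemma}\label{le:forms}
Let $(x,y,z)$ be a noncommuting solution to \eqref{eq:main}.  After a cyclic
permutation of the three factors and a choice of base point, there are
cyclically reduced loops $u$, $v$, $w$ satisfying one of the following.
\begin{itemize}
\item[(a)] $(x,y,z)=(u,dvd^{-1},w^{-1})$ for a possibly trivial word $d$, and
\begin{equation}\label{eq:barbell}
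w^r\equiv u^pdv^qd^{-1}.
\end{equation}
\item[(b)] $(x,y,z)=(u,v,w)$, and there are nontrivial words $a,b,c$ with
\begin{equation}\label{eq:theta}
u^p\equiv ab^{-1},\qquad v^q\equiv bc^{-1},\qquad w^r\equiv ca^{-1}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Arrange that $\ell(z^r)\ge\ell(x^p),\ell(y^q)$.  If the axes of $x$ and $y$
are disjoint, take the base point at the end, on the axis of $x$, of the
bridge between them, and let $d$ be the bridge.  The products $ud$, $dv$,
$vd^{-1}$ and $d^{-1}u$ are reduced, and (a) follows from (W2) and (W3).

Otherwise take the base point on both axes, so that $X=x^p$ and $Y=y^q$ are
cyclically reduced loops.  Neither can cancel completely in $XY$ or in $YX$,
for that would give $\ell(z^r)\le\bigl||X|-|Y|\bigr|<\max(|X|,|Y|)$.  Moving
the base point along the longest common prefix of $X$ and $Y^{-1}$, we may
therefore assume that $YX$ is reduced.  Let $b$ be the longest common prefix
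of $X^{-1}$ and $Y$.  Then $X\equiv ab^{-1}$ and $Y\equiv bc^{-1}$ with $a$
and $c$ nontrivial, and both $ac^{-1}$ and $c^{-1}a$ are reduced.  So
$z^{-r}\equiv ac^{-1}$ is cyclically reduced.  This is (b) if $b$ is
nontrivial, and (a) with $d$ trivial otherwise.
\end{proof}

From now on we write $\alpha=|u|$, $\beta=|v|$ and $\gamma=|w|$.  Both forms
have symmetries.  Conjugating \eqref{eq:barbell} by $u^pd$ gives the same form
with $(u,p)$ and $(v,q)$ interchanged and $d$ inverted.  Form
\eqref{eq:theta} is preserved by cyclic permutations, and also by
interchanging $a$ with $c$ and $p$ with $q$ while replacing $(u,v,w)$ by
$(v^{-1},u^{-1},w^{-1})$.

We need the following two results, whose proofs we postpone to the end of the
section.

\begin{lemma}\label{le:barbell}
A noncommuting solution cannot have the form \eqref{eq:barbell} if $r\ge3$, or
if $r=2$ and $p,q\ge3$.
\end{lemma}

\begin{lemma}\label{le:theta}
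If a noncommuting solution has the form \eqref{eq:theta}, with
$\gamma\ge\alpha,\beta$ and $r\ge3$, then $p=q=2$.
\end{lemma}

Together with Lemma \ref{le:forms}, they have this consequence.
\begin{itemize}
\item[$(*)$] If at most one exponent is $2$, then a noncommuting solution has
the form \eqref{eq:theta}, one exponent does equal $2$, and the element with
that exponent has strictly greater translation length than the other two.
\end{itemize}
Indeed, Lemma \ref{le:barbell} excludes \eqref{eq:barbell}, and Lemma
\ref{le:theta} shows that every element of greatest translation length has
exponent $2$.  To finish we exchange the squared element for another one, as
Lyndon and Sch\"utzenberger do in the inductive step of their proof.  We shall
need to make this exchange only once.

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that there is a noncommuting solution.  By $(*)$ and the symmetries,
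we may assume that it has the form \eqref{eq:theta} with $r=2$, $p,q\ge3$ and
$|a|\ge|c|$.  From $w^{-2}\equiv ac^{-1}$ we get $w^{-1}\equiv sc^{-1}$ and
$a\equiv sc^{-1}s$ for a possibly trivial word $s$.  Renaming $b^{-1}$ and
$c^{-1}$ as $b$ and $c$, we have
\begin{equation}\label{eq:square}
u^p\equiv scsb,\qquad v^q\equiv b^{-1}c .
\end{equation}
Put $w_1=sc$ and $w_2=sb$, so that $u^p=w_1w_2$ and $v^q=w_2^{-1}w_1$.  The
loops $w_1$ and $w_2$ do not commute, so they freely generate a free group.
Put $\bar u=w_1^{-1}uw_1$, a cyclically reduced loop with
$\bar u^p\equiv sbsc$.  This description is preserved when $b$ and $c$ are
interchanged and $(u,v)$ is replaced by $(\bar u,v^{-1})$.  We may therefore
assume that $|b|\le|c|$.

Both $u^pv^qw_1^{-2}=1$ and $\bar u^pv^{-q}w_2^{-2}=1$ are noncommuting
solutions.  Applying $(*)$ to the second gives
\begin{equation}\label{eq:long}
|s|+|b|\ge\ell(w_2)>\alpha .
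\end{equation}
We also have
\begin{equation}\label{eq:bounds}
|s|<\alpha,\qquad |c|<\alpha+\beta,\qquad \beta<\alpha .
\end{equation}
For if $|s|\ge\alpha$, the $\alpha$-prefix of $s$ equals both $u$ and
$\bar u$, and $w_1$ commutes with $w_1w_2$.  If $|c|\ge\alpha+\beta$, Lemma
\ref{le:periods} applied to $c$ shows that $s^{-1}us$ commutes with
$bvb^{-1}$.  Then $u^p=w_1w_2$ commutes with $w_2v^qw_2^{-1}=w_1w_2^{-1}$,
which is false.  Finally, if $\alpha\le\beta$, then $|c|<2\beta$, so
$|c|\ge|b|=q\beta-|c|>\beta$.  Then $v$ is a subword of both $c$ and $b^{-1}$,
and Lemma \ref{le:reverse} gives $\beta<\alpha/2$, a contradiction.

Put $\eta=\alpha-|s|$ and $\theta=|b|-\eta$.  These are positive by
\eqref{eq:long} and \eqref{eq:bounds}.  Since $c$ and $b^{-1}$ are $v$-words,
Lemma \ref{le:reverse} shows that any common subword of $b$ and $c$ is shorter
than $\beta/2$.  In the $u$-word $bsc$, the $\eta$-suffix of $b$ and the
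$\eta$-prefix of $c$ are $\alpha$ apart, so they are equal.  Hence
$\eta<\beta/2$, and so $|s|>\beta/2$.  Now let $\mu=\min(\theta,|s|)$.  In each
of the $u$-words $bs$ and $cs$, the $\mu$-suffix of $s$ occurs again $\alpha$
earlier.  These occurrences lie in $b$ and in $c$, because
$|c|\ge|b|\ge\eta+\mu$.  Hence $\mu<\beta/2$, and therefore
\begin{equation}\label{eq:small}
\eta<\beta/2,\qquad\theta<\beta/2 .
\end{equation}

Comparing lengths in \eqref{eq:square}, we find
\[
q\beta=(p-2)\alpha+2\eta,\qquad |c|=(p-2)\alpha+\eta-\theta .
\]
The first equation gives $(p-2)\alpha\ge3\beta-2\eta$.  The second, with
\eqref{eq:bounds} and \eqref{eq:small}, gives $2(p-3)\alpha<3\beta-2\eta$.
Thus $2(p-3)<p-2$, so that
\[
p=3,\qquad \alpha>2\beta,\qquad |c|=\alpha+\eta-\theta .
\]

Write $w_2\equiv\bar ug$, so that $|g|=\theta$ and
$g\in\langle u,w_1\rangle$.  The word $sbs\equiv\bar ugs$ has period $\alpha$,
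so $gs$ is a prefix of it and begins with $s$.  Hence $s$ has period $\theta$
and $\theta$-prefix $g$.  Next write $u\equiv se$ and $c\equiv ec_1$, where
$|e|=\eta$.  Then $s$ and $c_1$ are both prefixes of $u$.  The shorter of
them, $m$ say, has length
\[
|m|=\alpha-\max(\eta,\theta)>3\beta/2>\beta+\theta .
\]
Now $m$ has period $\theta$ and $\theta$-prefix $g$.  It also occurs in $v^q$
directly after the prefix $k=b^{-1}e=w_2^{-1}u$, so it has period $\beta$ and
$\beta$-prefix $k^{-1}vk$.  By Lemma \ref{le:periods}, $kgk^{-1}$ commutes
with $v$.  But $kgk^{-1}$ is a nontrivial element of $\langle u,w_1\rangle$
whose translation length is at most $\theta<q\beta$.  This contradicts Lemma
\ref{le:short} for the solution $u^pv^qw_1^{-2}=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:barbell}]
By symmetry we assume that $p\alpha\ge q\beta$.  Put $y=dvd^{-1}$.

Suppose first that $r\ge3$.  Since $u$ and $w$ do not commute, Lemma
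\ref{le:periods} applied to $u^p$ gives $p\alpha<\alpha+\gamma$; in particular
$\alpha<\gamma$.  Lemma \ref{le:reverse} gives $2|d|<\gamma$.  So
$p\alpha+q\beta>(r-1)\gamma\ge2\gamma$, and therefore $p\alpha>\gamma$.

Write $u^p\equiv wt$, where $0<|t|<\alpha$.  The loop $t=w^{-1}u^p$ is a
suffix of $u$.  It is also a prefix of $w$, and hence of $u$.  So
\[
u\equiv te\equiv e't,\qquad w\equiv u^{p-1}e',
\]
where $e$ and $e'=tet^{-1}$ are loops in $\langle u,w\rangle$ of length
$\eta=\alpha+\gamma-p\alpha>0$.  Cancelling $u^p$ from \eqref{eq:barbell}
leaves
\begin{equation}\label{eq:rest}
dv^qd^{-1}\equiv eu^{p-2}e'w^{r-2}.
\end{equation}
This word begins with $e$ and ends with $e'$.  If $|d|\ge\eta$, then
$e'=e^{-1}$, contrary to (G2).  Thus $|d|<\eta$, and
$p\alpha+|d|<\alpha+\gamma<2\gamma$.  If $q\beta>\gamma$, the same reasoning
applied to $v$ gives $q\beta+|d|<2\gamma$, and if $q\beta\le\gamma$ this
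inequality is obvious.  Adding, we get $r\gamma<4\gamma$, so $r=3$.

Put $g=u^{p-2}e'$ and $m=gu^{p-1}$.  Then \eqref{eq:rest} reads
$dv^qd^{-1}\equiv eme'$.  As $|d|<\eta$, the word $m$ occurs in $v^q$,
directly after the prefix $d^{-1}e$.  Since $e'u=ue$, we have
\[
m\equiv gu^{p-1}\equiv u^{p-1}eu^{p-2},
\]
so $m$ has period $|g|$.  Moreover
$|m|-|g|=(p-1)\alpha\ge p\alpha/2\ge q\beta/2\ge\beta$.  By Lemma
\ref{le:periods}, $g$ commutes with the $\beta$-prefix $e^{-1}ye$ of $m$.  Thus
$ege^{-1}$ is a nontrivial element of $\langle u,w\rangle$ that commutes with
$y$, and its translation length is at most $|g|<|m|\le q\beta$.  This
contradicts Lemma \ref{le:short}.

Now suppose that $r=2$ and $p,q\ge3$.  If $p\alpha<\gamma$, then
$\gamma-p\alpha\le|d|$, so $w\equiv u^pd_1$ for a nontrivial prefix $d_1$ of
$d$.  Then $w^2$ ends with both $d_1$ and $d_1^{-1}$, contrary to (W4).  So
$u^p\equiv wt$ and $w\equiv tdv^qd^{-1}$ for a loop $t$, which is nontrivial
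because $u$ and $w$ do not commute.  Rotating the cyclically reduced loop
$u^p\equiv tdv^qd^{-1}t$ gives
\[
(tut^{-1})^p\equiv t^2dv^qd^{-1}.
\]
Here $t$ does not commute with $y$, since $w=ty^q$ does not.  This is a
noncommuting solution of the form \eqref{eq:barbell} with exponent $p\ge3$ on
the left, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:theta}]
The word $a$ is a prefix of both $u^p$ and $w^{-r}$, so
$|a|<\alpha+\gamma$ by Lemma \ref{le:periods}.  Likewise
$|c|<\beta+\gamma$.  Hence $r\gamma=|a|+|c|<4\gamma$, so $r=3$, and $|a|$ and
$|c|$ lie strictly between $\gamma$ and $2\gamma$.  We may thus write
\[
w\equiv w_1w_2,\qquad c\equiv w_1w_2w_1,\qquad a^{-1}\equiv w_2w_1w_2,
\]
where $0<|w_1|=|c|-\gamma<\beta$.

We claim that $|c|<\alpha+\beta$.  Both $v^{-1}$ and $w$ are prefixes of $c$,
and they are distinct.  So $w\equiv v^{-1}g$, where $g=vw$ has length
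$\delta=\gamma-\beta>0$.  Since $c\equiv v^{-1}gw_1$ has period $\beta$, the
word $gw_1$ is a prefix of $c$, and so $gw_1\equiv w_1g'$ for some $g'$.  As
$\delta<|w_2|$, the word $g$ is a suffix of $w_2$ and $g'$ is a prefix of
$w_2$.  Therefore
\[
m\equiv gw_1g'\equiv g(gw_1)\equiv(gw_1)g'
\]
is a subword of $a^{-1}$ with period $\delta$ and length $\delta+|c|-\beta$.
It occurs in $u^{-p}\equiv bw_2w$ directly after the prefix
$k=u^{-p}w^{-1}g^{-1}$.  If $|c|\ge\alpha+\beta$, Lemma \ref{le:periods} shows
that $g$ commutes with $k^{-1}uk=gwuw^{-1}g^{-1}$.  Then $w^{-1}gw$ is a
nontrivial element of $\langle v,w\rangle$ that commutes with $u$, and its
translation length is at most $\delta<|m|\le p\alpha$.  This contradicts Lemma
\ref{le:short}, and proves the claim.  By symmetry, $|a|<\alpha+\beta$ as
well.

Using symmetry once more, we assume that $\alpha\ge\beta$.  Let
$\mu=\min(|b|,\alpha)$.  In $u^{-p}\equiv bw_2w_1w_2$, the $\mu$-suffix of $b$
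occurs again $\alpha$ further on.  This occurrence lies in $w_2w_1$, because
$|w_2w_1|=\gamma\ge\alpha$.  So that suffix is a subword of both $b$ and $c$.
As $b$ and $c^{-1}$ are $v$-words, Lemma \ref{le:reverse} gives
$\mu<\beta/2$, and hence $|b|<\beta/2$.  Now
\[
p\alpha=|a|+|b|<\alpha+3\beta/2<3\alpha ,
\]
so $p=2$ and $\alpha<3\beta/2$.  In the same way,
$q\beta=|b|+|c|<\alpha+3\beta/2<3\beta$, so $q=2$.
\end{proof}

\section{Applications}\label{se:applics}

Sch\"utzenberger \cite{Sc} showed that a nontrivial commutator in a free group
is not a proper power.  This fails in tree-free groups, as we shall see in
\S\ref{se:squares}, but a part of it survives.  We write
$[x,y]=x^{-1}y^{-1}xy$.

\begin{corollary}\label{co:comm}
Let $m$ and $n$ be positive integers with $\max(m,n)\ge3$.  If $x$ and $y$ are
noncommuting elements of a tree-free group, then $[x^m,y^n]$ is not a proper
power in that group.
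\end{corollary}

\begin{proof}
Inverting the commutator if necessary, we may assume that $m\ge3$.  If
$[x^m,y^n]=z^r$ with $r\ge2$, then $(x^{-1})^m(y^{-n}xy^n)^m(z^{-1})^r=1$.  By
Theorem \ref{th:main}, $x$ commutes with $y^{-n}xy^n$.  By (G2) it then
commutes with $y^n$, and so with $y$.
\end{proof}

In \cite{BCMO} the theorem for $p,q,r\ge4$ is used to exhibit hyperbolic
one-relator groups that are not tree-free.  We can now decide the matter for a
whole family.  For $g\ge0$, $k\ge1$ and $n_1,\dots,n_k\ge2$, let
\[
\Gamma=\langle a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_k;\;
[a_1,b_1]\cdots[a_g,b_g]\,x_1^{n_1}\cdots x_k^{n_k}\rangle .
\]
Only the case $g=0$, $k=3$ of the next result requires Theorem \ref{th:main}.
For the others we use a theorem of Martino and O~Rourke \cite{MO}: the class
of groups acting freely on $\Z^n$-trees, for varying $n$, is closed under
amalgamation over an infinite cyclic subgroup that is maximal abelian in both
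factors.

\begin{theorem}\label{th:family}
The group $\Gamma$ is tree-free if and only if $g\ge1$, or $k\ge4$, or $k=3$
and at least two of the exponents equal $2$.
\end{theorem}

\begin{proof}
Let $g=0$.  If $k=1$, then $\Gamma$ has torsion.  If $k=2$, then $\Gamma$ is
nonabelian and $x_1^{n_1}$ is a nontrivial central element, contrary to (G2).
If $k=3$, then $x_1$ and $x_2$ do not commute, by the Freiheitssatz.  So
$\Gamma$ is not tree-free when at most one exponent is $2$, by Theorem
\ref{th:main}.  When two exponents are $2$, we may permute the factors
cyclically and apply Theorem \ref{th:examples} below, which also covers the
case $g=k=1$.

In the remaining cases, split the relator after $[a_1,b_1]$ if $g\ge1$, and
after $x_1^{n_1}x_2^{n_2}$ if $g=0$.  The two parts involve disjoint sets of
generators, and neither is trivial or a proper power.  So $\Gamma$ is an
amalgam of two free groups over a maximal cyclic subgroup of each, and
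\cite{MO} applies.
\end{proof}

For instance, $\langle x,y,z;\;x^2y^3z^3\rangle$ and
$\langle x,y,z;\;x^3y^3z^3\rangle$ act freely and without inversions on no
$\Lambda$-tree.

\section{Powers as Products of Two Squares}\label{se:squares}

It remains to show that the hypothesis of Theorem \ref{th:main} cannot be
weakened.  For $r=2$ both groups in the next theorem are the surface group
considered in \cite{GS}.  The general case is a direct application of the
following combination theorem of H.~Bass \cite{Ba}; see also \cite{MO}.

Let $H$ act freely and without inversions on a $\Z$-tree.  Suppose that each
of $c,c'\in H$ generates a maximal abelian subgroup, that $\ell(c)=\ell(c')$,
and that $c$ is not conjugate in $H$ to the inverse of $c'$.  Then the HNN
extension $\langle H,t;\;tct^{-1}=c'\rangle$ acts freely and without
inversions on a $\Z^2$-tree, where $\Z^2$ is ordered lexicographically.

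\begin{theorem}\label{th:examples}
For every $r\ge2$, the groups
\[
\langle x,y,z;\;x^2y^2z^r\rangle\qquad\text{and}\qquad
\langle x,y,z;\;[x,y]z^r\rangle
\]
act freely and without inversions on $\Z^2$-trees, and $x$ and $y$ do not
commute in them.
\end{theorem}

\begin{proof}
Put $t=x$ and $c=xy$ in the first group, and $t=x^{-1}$ and $c=y^{-1}$ in the
second.  The relation becomes
\[
tct^{-1}=z^{-r}c^{\varepsilon},
\]
with $\varepsilon=-1$ and $\varepsilon=1$ respectively.  So each group is an
HNN extension of the free group $H$ on $c$ and $z$.  The elements $c$ and
$c'=z^{-r}c^{\varepsilon}$ are primitive in $H$, so they generate maximal
abelian subgroups.  Abelianizing $H$ shows that $c$ is not conjugate to the
inverse of $c'$.

We need an action of $H$ with $\ell(c)=\ell(c')$.  Let $F$ be the free group
on $e$, $f$ and $b$, and write the word $(ef)^r$ as $h_1h_2$, where $h_1$ and
$h_2$ have $r$ letters each.  Map $H$ to $F$ by
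\[
z\mapsto(ef)^{-1},\qquad
c\mapsto
\begin{cases}
h_1b&\text{if }\varepsilon=-1,\\
h_2^{-1}b&\text{if }\varepsilon=1.
\end{cases}
\]
The two images do not commute, so this is an embedding.  The image of $c'$ is
$h_1(h_2b^{-1})h_1^{-1}$ in the first case and $h_1b$ in the second.  Thus $c$
and $c'$ both have translation length $r+1$ on the Cayley tree of $F$, and
Bass's theorem applies.  Finally, $x$ and $y$ do not commute, by the
Freiheitssatz.
\end{proof}

Theorems \ref{th:main} and \ref{th:examples} together account for every triple
of exponents.  It is worth seeing where the proof of Theorem \ref{th:main}
stops when two exponents are $2$.  The exchange of one square for another, in
the last paragraph of the proof of Lemma \ref{le:barbell}, can then lead to a
shorter solution with a square in the same position.  In a free group this
descent must end, but for a general $\Lambda$ it need not.

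\end{document}
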